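\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\epsilon}
\newcommand{\ev}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\sf\LARGE Classical irregular block at finite coupling\\[6pt] and the bands of the Mathieu equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The classical limit of the Virasoro irregular block, or equivalently the Nekrasov--Shatashvili limit of pure $SU(2)$ gauge theory, is expected to be an integral of the Mathieu eigenvalue with Floquet exponent $\nu$. We determine this limit at finite real coupling for every complex $\nu$ off the lines $\re\nu=\pm1,\pm2,\dots$. For $n<|\re\nu|<n+1$ the quantum block is an exact sum of $n+1$ subtracted blocks, one for each band up to the $n$-th. We prove that each subtracted block exponentiates at all real couplings, with an explicit prefactor. Away from resonant values of the central charge, the classical limit is therefore given by the largest of $n+1$ twisted superpotentials. The conjectured formula holds at all couplings if $|\re\nu|<1$. Otherwise it holds up to a finite critical coupling, where the limit jumps to a lower band. For $\nu$ slightly above a positive integer the jump occurs inside the disc of convergence of the classical block, at a point fixed by the Laplace limit $0.6627\ldots$.
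\end{abstract}

{\small\hrule\tableofcontents\vskip.4cm\hrule}

\section{Introduction}

The Mathieu equation with a Floquet condition,
\begin{equation}\label{mathieu}
\frac{{\rm d}^2\psi}{{\rm d}x^2}+(\lambda-2h^2\cos2x)\psi=0,\qquad \psi(x+\pi)={\rm e}^{i\pi\nu}\psi(x),
\end{equation}
is an eigenvalue problem for $\lambda$ in which $\nu$ enters only modulo $2$. For real $h$ and real non-integer $\nu$ it has one eigenvalue in every band of the spectrum. Perturbation theory singles out
\begin{equation}\label{pert}
\lambda(\nu,h)=\nu^2+\frac{h^4}{2(\nu^2-1)}+O(h^8).
\end{equation}
This eigenvalue lies in band number $\lfloor|\nu|\rfloor$, if the lowest band is given the number $0$.

The same series governs the Nekrasov--Shatashvili limit of ${\cal N}=2$ pure $SU(2)$ gauge theory \cite{NS,MM,MT}. The instanton partition function of that theory equals the irregular Virasoro block $F$, the norm of the Gaiotto state \cite{Gaiotto,MMM,MO}. Piatek and Pietrykowski \cite{PP} conjectured that at large central charge $c=1+6(b+1/b)^2$
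\begin{equation}\label{conj}
F\stackrel{b\to0}{\sim}\exp(f/b^2),\qquad \lambda(\nu,h)=\nu^2-h\partial_hf .
\end{equation}
They called $f$ the classical irregular block and verified (\ref{conj}) through order $h^{12}$; see also \cite{PP2}.

Most later work treats exponentiation as a statement about power series. An argument for the four-point block was given in \cite{BDK} and extended to other blocks in \cite{GH}. Irregular versions of the conjecture are formulated and tested in \cite{LN,INS}. The closest analytic result known to us is that of Desiraju, Ghosal and Prokhorov \cite{DGP}. It concerns the torus one-point block with real Liouville momentum, which corresponds here to imaginary $\nu$, and with the nome in a disc. The series $f$ has been resummed near integer $\nu$ in \cite{GMS,AGL,JP}, after the limit $b\to0$ is taken order by order.

A power series cannot show whether $f$ is the limit of the \emph{function} $b^2\log F$ at a given $h$. Terms that are exponentially small at weak coupling may take over, a possibility raised for four-point blocks in \cite{CL}. Other saddles of such blocks were classified in \cite{FK}, seen numerically in \cite{CHKL}, and related to resurgence in \cite{BCMM}. For degenerate external fields they were analysed exactly in \cite{BDPRS}.

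Our first aim is to find the competing terms for the irregular block, with their exact coefficients, and to prove their asymptotics at all real couplings. Our second aim is to deduce the range of validity of (\ref{conj}). The outcome is as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
{\sf exponent}&{\sf coupling}&{\sf limit of $\nu^2-b^2h\partial_h\log F$}\\\hline
$|\re\nu|<1$&$h>0$&$\lambda(\nu,h)$\\\hline
$n<\re\nu<n+1$, $n\ge1$&$0<h<h_c(\nu)$&$\lambda(\nu,h)$\\\hline
$n<\re\nu<n+1$, $n\ge1$&$h>h_c(\nu)$&$\lambda(\nu-2k,h)$ with $1\le k\le n$\\\hline
\end{tabular}
\end{center}
In the last two rows $b$ must avoid certain resonant values, and in the last row finitely many transition points $h$ are excluded. These two rows, and the decomposition behind them, are the main content of the paper.

The proof uses both level-two null vector equations. One of them is an adiabatic evolution generated by the Mathieu operator. It determines the block up to exponentially small admixtures of lower bands, which it cannot detect. The other, related to it by $b\to1/b$, fixes these admixtures.

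Section \ref{s2} defines the blocks and states the results. Section \ref{s3} analyses the two null vector equations. Section \ref{s4} proves the theorems, and section \ref{s5} lists what remains open. The technical estimates are in the appendices.

\section{Quantum and classical irregular blocks}\label{s2}

\subsection{Quantum irregular block}

We write $\hbar=b^2\in(0,1)$ and
\begin{equation}
\Delta(\nu)=\frac{(1+\hbar)^2-\nu^2}{4\hbar},\qquad g=\hbar\Lambda^2=\frac{h^2}{4},\qquad q=g^2={\rm e}^t .
\end{equation}
All powers of $g$ and $q$ are defined through $t$. In gauge theory variables $\hbar=\epsilon_2/\epsilon_1$, $\nu=2a/\epsilon_1$ and $h=2\hat\Lambda/\epsilon_1$. The classical weight is $\delta=(1-\nu^2)/4$.

The Gaiotto state obeys $L_1=\Lambda^2$ and $L_j=0$ for $j\ge2$. In terms of the inverse Gram matrix of the Verma module it reads \cite{MMM}
\begin{equation}\label{gaiotto}
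|\Delta,\Lambda^2\rangle=\sum_{k\ge0}\Lambda^{2k}\sum_{|J|=k}[G^k_{c,\Delta}]^{(1^k)J}L_{-J}|\Delta\rangle .
\end{equation}
Its norm is the irregular block
\begin{equation}
F(\nu,q)=\sum_{k\ge0}F_k(\nu)q^k,\qquad F_k=\hbar^{-2k}[G^k_{c,\Delta(\nu)}]^{(1^k)(1^k)} .
\end{equation}
By the Kac determinant formula, $F_k$ is rational in $(\nu,\hbar)$. Its denominator is a product of powers of $\hbar$ and of factors $\nu\pm(i+j\hbar)$ with integers $i,j\ge1$. We shall see that $F$ is entire in $q$ and meromorphic in $\nu$.

The full partition function is
\begin{equation}
Z(\nu)=N(\nu)\,q^{-\nu^2/4\hbar}F(\nu,q),\qquad
N(\nu)=\frac1{\Gamma_2(1+\hbar+\nu)\,\Gamma_2(1+\hbar-\nu)},
\end{equation}
where $\Gamma_2$ is the Barnes double gamma function with periods $1,\hbar$. It is even in $\nu$. Throughout, $(\e,\e')$ denotes either $(1,\hbar)$ or $(\hbar,1)$. The functional equations of $\Gamma_2$ give
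\begin{equation}\label{Nshift}
\frac{N(\nu+\e')}{N(\nu)}=\frac{\gamma_\e(\nu+\e')}{\gamma_\e(-\nu)},\qquad \gamma_\e(x)=\e^{x/\e}\,\Gamma(1+x/\e).
\end{equation}

\subsection{Classical irregular block}

Define the sets
\[
\Sigma_0=\{|\re\nu|<1\},\qquad \Sigma_n=\{n<|\re\nu|<n+1\}\quad(n\ge1).
\]
For $\nu\in\Sigma_n$ and $0\le m\le n$, let $\nu_m$ be the unique point of $\nu+2\Z$ in $\Sigma_m$. Thus $\nu_n=\nu$. If $\re\nu>0$, these are the points $\nu,\nu-2,\dots,\nu-2n$ in some order.

The notion of a band extends to complex $\nu$, as we show in appendix \ref{a1}.

\begin{lemma}\label{spec}
The eigenvalue (\ref{pert}) continues holomorphically to a neighbourhood of $\Sigma_n\times[0,\infty)$. For $\nu\in\Sigma_n$ and $h\ge0$, the eigenvalues $\lambda(\nu_m,h)$ of (\ref{mathieu}) are simple and
\[
\re\lambda(\nu_0,h)<\dots<\re\lambda(\nu_n,h).
\]
All other eigenvalues have strictly larger real part. Locally uniformly for $\nu\in\Sigma_n$ with $\re\nu\notin\Z$,
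\begin{equation}\label{strong}
\lambda(\nu,h)=-2h^2+(4n+2)h+o(h),\qquad h\to+\infty .
\end{equation}
\end{lemma}

We can therefore define, for all $h>0$,
\begin{equation}
f(\nu,q)=\int_0^h\big(\nu^2-\lambda(\nu,h')\big)\frac{{\rm d}h'}{h'},\qquad W(\nu,t)=-\frac{\nu^2t}4+f(\nu,q).
\end{equation}
With $E=\lambda/4$ we have $\partial_tW=-E$. The real part of the twisted superpotential, including its one-loop term, is
\begin{equation}
U(\nu,t)=\re W(\nu,t)+p(\nu),\qquad p(\nu)=\re\int_0^\nu\log\frac{\Gamma(1+x)}{\Gamma(1-x)}\,{\rm d}x .
\end{equation}
The integral runs along the straight segment. For real $\nu$ one takes the logarithm of the modulus.

Let $\ev(u)=\sum_k\ev_k\,{\rm e}^{(k-\nu/2)u}$ be the Floquet solution of
\begin{equation}\label{modified}
\ev''=(2g\cosh u+E)\,\ev ,
\end{equation}
which is the Mathieu equation in the variable $u=i(2x+\pi)$. We normalize it by $\sum\ev_k^2=1$ and fix the sign by continuation from $\ev_k=\delta_{k0}$ at $g=0$. With $s=2\sqrt g\,{\rm e}^{u/2}$, put
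\begin{equation}\label{amp}
\mathsf a(\nu,t)=\lim_{u\to+\infty}\sqrt{2\pi s}\,{\rm e}^{-s}\,\ev(u),\qquad
A(\nu,q)=\frac{{\rm e}^{\partial_\nu W/2}\,\mathsf a(\nu,t)}{\Gamma(1-\nu)} .
\end{equation}
For $\re\nu<-1$ we set instead $A(\nu,q)=A(-\nu,q)$. These functions are continuous and do not vanish (appendix \ref{a1}).

\subsection{Subtracted blocks}

Write $\{x\}=2\sin(\pi x/\hbar)$ and introduce the Askey--Wilson type difference operator
\begin{equation}
(\cD Z)(\mu)=\frac{Z(\mu+1)-Z(\mu-1)}{\{\mu\}} .
\end{equation}
For $n<\re\nu<n+1$ with $n\geq1$, define the \emph{subtracted block} $\widehat F$ by
\begin{equation}\label{hat}
\widehat Z(\nu)=\{\nu-1\}\cdots\{\nu-n\}\,(\cD^nZ)(\nu-n)=N(\nu)\,q^{-\nu^2/4\hbar}\widehat F(\nu,q).
\end{equation}
Extend it as an even function, and put $\widehat Z=Z$, $\widehat F=F$ on $\Sigma_0$. Then $\widehat Z(\nu)$ is $Z(\nu)$ plus a $t$-independent combination of $Z(\nu_0),\dots,Z(\nu_{n-1})$. For example, $\widehat Z(\nu)=Z(\nu)-Z(\nu-2)$ when $n=1$. The subtraction is suggested by the residues in Zamolodchikov's recursion \cite{Pog,SB}, which say that $Z(i+j\hbar)=Z(i-j\hbar)$. We shall not use that formula.

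To invert (\ref{hat}), let $y(\nu)=2\cos(\pi\nu/\hbar)$, so that
\[
y(\mu)-y(\mu')=-\{\tfrac{\mu+\mu'}2\}\{\tfrac{\mu-\mu'}2\}.
\]
Suppose first that $\hbar$ is irrational and $\nu\notin\R$, and take divided differences with respect to $y$. Induction on $n$ gives
\[
(\cD^nZ)(\mu)=(-1)^n\{1\}\cdots\{n\}\,Z[\mu-n,\mu-n+2,\dots,\mu+n].
\]
Comparing the coefficients of $Z(\nu_m)$, we find
\[
\widehat Z(\nu_m)=Z[\nu_0,\dots,\nu_m]\prod_{j<m}\big(y(\nu_m)-y(\nu_j)\big).
\]
Newton's interpolation formula now yields the exact decomposition
\begin{equation}\label{newton}
\boxed{\;Z(\nu)=\sum_{m=0}^nS_m\,\widehat Z(\nu_m),\qquad
S_m=\prod_{j<m}\frac{\{\frac{\nu+\nu_j}2\}}{\{\frac{\nu_m+\nu_j}2\}}\;\prod_{j<m}\frac{\{\frac{\nu-\nu_j}2\}}{\{\frac{\nu_m-\nu_j}2\}}\;}
\end{equation}
Up to sign, the second product is a Gaussian binomial coefficient, hence a Laurent polynomial in ${\rm e}^{i\pi/\hbar}$. So (\ref{newton}) holds for every $\hbar$, as an identity of meromorphic functions of $\nu$. Note that $S_0=S_n=1$.

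\subsection{Statement of the results}

\begin{theorem}\label{T1}
Let $n\ge0$, and let $\cK\subset\Sigma_n$ and $\mathcal Q\subset(0,\infty)$ be compact. For small $\hbar$ the subtracted block has no poles on $\cK\times\mathcal Q$. Uniformly on this set, as $\hbar\to0$,
\begin{equation}\label{main1}
\boxed{\;\widehat F={\rm e}^{f/\hbar}\big(A+o(1)\big),\qquad \hbar\,h\partial_h\log\widehat F=\nu^2-\lambda(\nu,h)+o(1).\;}
\end{equation}
\end{theorem}

Together with (\ref{newton}), this gives the asymptotics of $F$ with no arithmetic condition on $\hbar$. A condition is needed to take the logarithm. For instance, the points $i+j\hbar$ accumulate at every real $\nu>1$.

For $\nu\in\Sigma_n$ we say that $\hbar\to0$ \emph{non-resonantly} if $\hbar\log|\{x\}|\to0$ for every real $x\in\Z\cup(\nu+\Z)$ with $0<|x|<n+1$. It suffices that $|\{x\}|\ge\hbar^2$ for these finitely many $x$. This excludes only a set of values of $1/\hbar$ of finite Lebesgue measure.

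\begin{theorem}\label{T2}
Let $\nu\in\Sigma_n$ with $n\ge1$.

{\rm(a)} Outside a finite set of couplings $h>0$, the numbers $U(\nu_0,t),\dots,U(\nu_n,t)$ have a unique maximum, at an index $m(h)$. This index is non-increasing in $h$. It equals $n$ for small $h$ and $0$ for large $h$. Let $h_c(\nu)\in(0,\infty)$ be the coupling at which it leaves the value $n$.

{\rm(b)} For $h$ outside that finite set and $\hbar\to0$ non-resonantly,
\begin{equation}\label{main2}
\boxed{\;\begin{aligned}
\hbar\log|F|&\to\re f(\nu,q)+\max_{0\le m\le n}U(\nu_m,t)-U(\nu,t),\\
\hbar\,h\partial_h\log F&\to\nu^2-\lambda(\nu_{m(h)},h).
\end{aligned}\;}
\end{equation}
Moreover $F{\rm e}^{-f/\hbar}\to A$ if $h<h_c(\nu)$, while $F{\rm e}^{-f/\hbar}$ is exponentially large if $h>h_c(\nu)$.
\end{theorem}

The transition is not a singularity of $f$, and it can precede all singularities of $f$.

\begin{theorem}\label{T3}
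Let $\nu=n+\eta$ with $n\ge1$, and let $h_*(\nu)$ be the radius of convergence of $f$ as a series in $h$. As $\eta\downarrow0$,
\[
h_*^{2n}\sim2^{2n-1}n!\,(n-1)!\,\eta,\qquad (h_c/h_*)^{2n}\to x_0=0.6627\ldots,
\]
where the Laplace limit $x_0$ is the positive root of $x\,{\rm e}^{\sqrt{1+x^2}}=1+\sqrt{1+x^2}$.
\end{theorem}

Thus there are couplings at which the series $f$ converges, the limit of $\hbar\log|F|$ exists, and the two differ.

\section{Mathieu equation in $2d$ CFT}\label{s3}

\subsection{Null vector equations}

In this section $\nu$ is not real. Let $V_+$ be the degenerate field of weight $\Delta_+=-\frac12-\frac{3\e'}{4\e}$. With $z=-{\rm e}^u$, write
\[
\langle\Delta(\nu+\e'),\Lambda^2|V_+(z)|\Delta(\nu),\Lambda^2\rangle=z^{(\e+\e'-\nu)/2\e}\,\Phi,\qquad
\Phi=\sum_{j,k\ge0}c_{jk}\,g^{j+k}{\rm e}^{(j-k)u},
\]
where $c_{00}=1$. Put
\[
\bar\nu=\nu+\e'/2,\qquad \psi_\nu(u,t)={\rm e}^{-\bar\nu u/2\e}\,q^{-\bar\nu^2/4\hbar}\,\Phi .
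\]
The bar does not denote complex conjugation. We use the null vector equation of \cite{MT} and \cite[section 3.1]{PP}, with $b^2$ replaced by $\e'/\e$; this replacement leaves $c$ unchanged. It states that $\psi_\nu$ solves
\begin{equation}\label{bpz}
\e^2\partial_u^2\psi+\hbar\,\partial_t\psi=2g\cosh u\;\psi .
\end{equation}
The parameter $\nu$ does not appear in (\ref{bpz}). In terms of the coefficients, the equation reads
\begin{equation}\label{rec}
\Big[\e^2(j-k)^2-\e\bar\nu(j-k)+\frac\hbar2(j+k)\Big]c_{jk}=c_{j-1,k}+c_{j,k-1}.
\end{equation}
The bracket is nonzero for $(j,k)\neq(0,0)$, and its real part is at least $\frac\hbar2(j+k)-C$. Hence $|c_{jk}|\le C^{j+k}/(j+k)!$ for fixed $\nu$ and $\hbar$, so $\psi_\nu$ is entire in $(u,t)$.

The block $Z$ can be read off at infinity. Let $X=g{\rm e}^u=s^2/4$ and
\[
\omega_\pm(u,t)=(q/X^4)^{\e'/16\e}\,(2\pi s/\e)^{-1/2}\,{\rm e}^{\pm s/\e}.
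\]
We write $\psi\simeq Y(t)\,\omega_\pm$ if $\psi/\omega_\pm\to Y(t)$ as $\re s\to+\infty$ in the strip $|\im s|\le1$, locally uniformly in $t\in\mathbb C$. By Cauchy's estimates such a relation can be differentiated in $s$.

\begin{proposition}\label{asym}
The function $F$ is entire in $q$ and meromorphic in $\nu$. The solutions
\[
\psi^+_\nu=\frac{N(\nu)}{\gamma_\e(-\nu)}\,\psi_\nu,\qquad \psi^-_\nu=\frac{\psi^+_\nu-\psi^+_{-\nu}}{2\sin(\pi\nu/\e)}
\]
of (\ref{bpz}) satisfy $\psi^\pm_\nu\simeq Z(\nu)\,\omega_\pm$.
\end{proposition}

Connection formulae of this type are familiar from \cite{GT,BIPT}. Appendix \ref{a2} gives a proof that includes the required convergence.

The recursion (\ref{rec}) is invariant under $j\leftrightarrow k$, $\bar\nu\to-\bar\nu$. Together with (\ref{Nshift}) this gives $\psi^+_\nu(-u,t)=\psi^+_{-\nu-\e'}(u,t)$. For $(\e,\e')=(\hbar,1)$ we obtain
\begin{equation}\label{thooft}
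\psi^-_\mu(u,t)\simeq Z(\mu)\,\omega_-(u,t),\qquad \psi^-_\mu(-u,t)\simeq(\cD Z)(\mu)\,\omega_+(u,t).
\end{equation}
So $\cD$ transports a solution from $u=+\infty$ to $u=-\infty$, in the manner of the loop operators of \cite{AGGTV,DGOT}. The key estimate, proved in appendix \ref{a3}, is that this transport is exponentially small at strong coupling. We write $g_T={\rm e}^{T/2}$.

\begin{lemma}\label{dual}
For each sufficiently small $r>0$ there is $T_0$ such that, for all $T\ge T_0$, $0<\hbar<1$, $\mu\notin\R$ and $n\ge1$,
\[
\Big|{\rm e}^{-4g/\hbar}(\cD^nZ)(\mu)\Big|_{t=T}\le2\,{\rm e}^{-\pi\sqrt{g_T}/\hbar}\sup_{|t-T|\le r}\Big|{\rm e}^{-4g/\hbar}(\cD^{n-1}Z)(\mu)\Big| .
\]
\end{lemma}

\subsection{Classical limit}

From now on $(\e,\e')=(1,\hbar)$. The exponent $\nu$ ranges over $\cK\setminus\R$, with $\cK\subset\Sigma_n$ compact. All estimates are uniform on this set.

A \emph{Floquet combination} is a finite linear combination of the solutions $\psi_{\nu+2j}$, $j\in\Z$. We expand it as $\psi=\sum_k\psi_k(t){\rm e}^{(k-\bar\nu/2)u}$ and regard it as a vector in $\ell^2(\Z)$. Then (\ref{bpz}) becomes
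\begin{equation}\label{flow}
\hbar\,\partial_t\psi=-H\psi,\qquad H={\rm diag}\big((k-\bar\nu/2)^2\big)-g\,\mathsf C,\qquad(\mathsf C\psi)_k=\psi_{k-1}+\psi_{k+1}.
\end{equation}
The operator $4H$ is the Mathieu operator. Let $\langle\psi\rangle(t)$ be defined by $\psi\simeq\langle\psi\rangle\,\omega_+$. By proposition \ref{asym},
\begin{equation}
\langle\psi_\nu\rangle=\Gamma(1-\nu)\,q^{-\nu^2/4\hbar}F(\nu,q).
\end{equation}

We shall move into complex $t$ along segments $t=t_0+\rho\,{\rm e}^{i\theta}$ with $\rho\ge0$ and $|\theta|\le\pi/6$. The real part of ${\rm e}^{i\theta}(k-\bar\nu/2)^2$ is bounded below, and $\|\mathsf C\|=2$. Hence, on segments where $|g|$ is bounded,
\begin{equation}\label{sec1}
\|\psi(t)\|\le{\rm e}^{C\rho/\hbar}\|\psi(t_0)\| .
\end{equation}
If $|\im t|\le1$ on the segment, then $\re({\rm e}^{i\theta}g)\ge0$. Since $2-\mathsf C\ge0$, we then also have
\begin{equation}\label{sec2}
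\big\|{\rm e}^{-4g/\hbar}\psi\big\|(t)\le{\rm e}^{C\rho/\hbar}\,\big\|{\rm e}^{-4g/\hbar}\psi\big\|(t_0),
\end{equation}
with $C$ depending only on $\cK$.

Let $E_m=E(\bar\nu_m,t)$ and $W_m=W(\bar\nu_m,t)$. Let $\ev^{(m)}(t)$ be the eigenvector of $H$ given by the Floquet solution (\ref{modified}) with exponent $\bar\nu_m$. Since $H$ is a symmetric matrix, its spectral projections are $P_m=\ev^{(m)}\ev^{(m)\mathsf T}$. They are holomorphic in $g$, so $\partial_t\ev^{(m)}=O(g)$ on any half-line $t\le T$. The next lemma is an adiabatic theorem of Levinson type \cite{Eastham}.

\begin{lemma}\label{adia}
Fix $T\in\R$. For small $\hbar$ and each $m\le n$ there is a solution
\[
\chi_m\in\psi_{\nu_m}+{\rm span}(\psi_{\nu_0},\dots,\psi_{\nu_{m-1}})
\]
such that $\chi_m={\rm e}^{W_m/\hbar}\big(\ev^{(m)}+O(\hbar)\big)$ uniformly for $t\le T$.
\end{lemma}

\begin{proof}
It suffices to treat $m=n$. As $t\to-\infty$, the vector ${\rm e}^{-W_j/\hbar}\psi_{\nu_j}$ tends to the basis vector $\ev^{(j)}(-\infty)$. In particular $\psi_{\nu_0},\dots,\psi_{\nu_n}$ are independent. Choose a nonzero $\chi$ in their span with $P_j\chi(T)=0$ for all $j<n$, and let $a_0$ be the coefficient of $\psi_\nu$ in $\chi$. The vector $\zeta={\rm e}^{-W_n/\hbar}\chi$ tends to $a_0\ev^{(n)}$ at $-\infty$. So $M=\sup_{t\le T}\|\zeta\|$ is finite and positive.

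For $j\le n$ the component $\zeta_j=\ev^{(j)\mathsf T}\zeta$ obeys
\begin{equation}\label{comp}
\hbar\,\partial_t\zeta_j=(E_n-E_j)\zeta_j+\hbar\,(\partial_t\ev^{(j)})^{\mathsf T}\zeta .
\end{equation}
If $j<n$, then $\re(E_n-E_j)$ has a positive lower bound by lemma \ref{spec}. Integrating backwards from $T$ gives $\zeta_j=O(\hbar M)$.

Let $P=\sum_{j\le n}P_j$ and $\xi=(1-P)\zeta$. Then
\[
\hbar\,\partial_t\xi=-B\xi-\hbar(\partial_tP)\zeta,\qquad B=H-E_n+\sum_{j\le n}(1+E_n-E_j)P_j .
\]
The operator $B$ is a bounded perturbation of a sectorial diagonal operator, and its spectrum lies in the open right half-plane. So ${\rm e}^{-\tau B}$ is an analytic semigroup that decays exponentially. For each $\tau>0$ it is norm continuous in $(\bar\nu,g)$, and these parameters range over a compact set. There is thus an integer $L$ with $\|{\rm e}^{-LB}\|\le1/4$ for all of them.

On a $t$-interval of length $L\hbar$ the operator $B$ changes by $O(\hbar)$ in norm. The propagator over such an interval therefore has norm at most $1/2$, and the propagator from $t'$ to $t\ge t'$ is $O({\rm e}^{-c_0(t-t')/\hbar})$ with $c_0>0$. Duhamel's formula from $-\infty$ gives $\xi=O(\hbar M)$.

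Finally $(\partial_t\ev^{(n)})^{\mathsf T}\ev^{(n)}=0$, so (\ref{comp}) gives $\partial_t\zeta_n=O(g\hbar M)$, which is integrable at $-\infty$. Altogether $\zeta=a_0\ev^{(n)}+O(\hbar M)$. For small $\hbar$ this forces $M\le C|a_0|$, and we take $\chi_n=\chi/a_0$.
\end{proof}

The functional $\langle\,\cdot\,\rangle$ is not bounded on $\ell^2$. It is controlled by the following estimate, proved in appendix \ref{a3}.

\begin{lemma}\label{eval}
Let $t_*$ range over a compact subset of $|\im t|\le\pi$. There are constants $C,L$ such that, for small $\hbar$, every Floquet combination satisfies
\[
|\langle\psi\rangle(t_*)|\le CM,\qquad|\langle\psi\rangle(t_*)-\Pi_\sigma\psi|\le CM/\sigma\quad(\sigma\ge1),
\]
where $M=\sup_{|t-t_*|\le L\hbar}\|\psi(t)\|$. Here $\Pi_\sigma\psi$ is a linear combination of $\psi$ and $\partial_u\psi$ at one point $(u,t_*)$. The point and the coefficients are continuous in $(t_*,\hbar)$ up to $\hbar=0$. For $\hbar=0$ and real $t_*$, one has $\Pi_\sigma\ev\to\mathsf a$ as $\sigma\to\infty$.
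\end{lemma}

\begin{lemma}\label{transfer}
Let $m\le n$. Suppose that Floquet combinations satisfy $\psi={\rm e}^{W_m/\hbar}(\ev^{(m)}+O(\hbar))$ uniformly near a compact real interval. Then, uniformly for $t_*$ in that interval and bounded complex $\tau$,
\begin{equation}\label{local}
\langle\psi\rangle(t_*+\hbar\tau)={\rm e}^{W_m(t_*)/\hbar}\Big(\mathsf a(\nu_m,t_*)\,{\rm e}^{-E(\nu_m,t_*)\tau}+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By compactness we may argue along a sequence on which $\hbar\to0$ and $\nu,t_*$ converge. Put $\tilde\psi(\tau)={\rm e}^{-W_m(t_*)/\hbar}\psi(t_*+\hbar\tau)$. For real $\tau$ it converges in $\ell^2$ to ${\rm e}^{-E_m\tau}\ev^{(m)}$. By (\ref{sec1}) it is locally bounded for complex $\tau$.

Fix $\varrho>0$. For $0\le\tau'\le1$, equation (\ref{flow}) bounds the growth rate of $\|{\rm e}^{\varrho\tau'|k|}\tilde\psi(\tau-1+\tau')\|$ by
\[
\sup_k\big(\varrho|k|-\re(k-\bar\nu/2)^2\big)+2g{\rm e}^\varrho<\infty .
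\]
So for real $\tau$ the vectors $\tilde\psi(\tau)$ are bounded in every exponentially weighted space. They therefore converge locally uniformly as entire functions of $u$, and $\Pi_\sigma\tilde\psi$ converges for each $\sigma$. Letting $\sigma\to\infty$ in lemma \ref{eval} proves (\ref{local}) for real $\tau$. The first bound of that lemma and Vitali's theorem extend it to complex $\tau$.
\end{proof}

\section{Mathieu eigenvalue at finite coupling}\label{s4}

\subsection{Cancellation of the lower bands}

We now prove theorem \ref{T1}. By evenness we may assume $\re\nu>0$ when $n\ge1$. The definition (\ref{hat}) provides a Floquet combination
\[
\widehat\psi_\nu\in\psi_\nu+{\rm span}(\psi_{\nu_0},\dots,\psi_{\nu_{n-1}}),\qquad
Y_\nu(t):=\langle\widehat\psi_\nu\rangle=\Gamma(1-\nu)\,q^{-\nu^2/4\hbar}\widehat F(\nu,q).
\]
We claim that, uniformly for $\nu\in\cK\setminus\R$ and $t$ in compact real intervals,
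\begin{equation}\label{claim}
\widehat\psi_\nu={\rm e}^{W_n/\hbar}\big(\ev^{(n)}+O(\hbar)\big).
\end{equation}

The claim implies the theorem. Indeed $W_n/\hbar=W(\nu,t)/\hbar+\frac12\partial_\nu W+O(\hbar)$. So lemma \ref{transfer} at $\tau=0$, and its derivative in $\tau$, give (\ref{main1}) for non-real $\nu$. Apply this on a compact neighbourhood of $\cK$. Then $\widehat F$ is meromorphic and bounded off the real axis, so it has no poles, and the estimates extend to real $\nu$ by continuity.

For $n=0$ the claim is lemma \ref{adia}. Let $n\ge1$, and assume the claim for $n-1$. It then applies to $\nu'=\nu-1$. Put $\Theta(\nu,t)=\re W(\nu,t)-4g$. Integrating (\ref{strong}) gives
\begin{equation}\label{Theta}
\Theta(\nu_m,t)=-\big(8m+4+o(1)\big)\sqrt g,\qquad \Theta(\nu',t)=-\big(8n-4+o(1)\big)\sqrt g,
\end{equation}
as $t\to+\infty$. Fix $r\le1/2$ so small that lemma \ref{dual} applies and $(8n-4)(1-{\rm e}^{-r})\le1$. Fix also a large $T$. Below, $C$ is independent of $T$ and $\hbar$, while $C_T$ is independent of $\hbar$. All bounds hold for $\hbar$ small enough, depending on $T$.

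\medskip\noindent
\emph{Step 1: $Y_\nu$ is small at strong coupling.} Each point of the disc $|t-T|\le2r$ is reached from $T-4r$ by a segment with $|\theta|\le\pi/6$. The induction hypothesis at $T-4r$, the bound (\ref{sec2}) and lemma \ref{eval} give
\begin{equation}\label{prev}
\sup_{|t-T|\le3r/2}\big|{\rm e}^{-4g/\hbar}Y_{\nu'}\big|\le C_T\,{\rm e}^{(C+\Theta(\nu',T-4r))/\hbar}.
\end{equation}
Let $\mu=\nu-n$. By (\ref{hat}), the quotients $(\cD^nZ)(\mu)/Y_\nu$ and $(\cD^{n-1}Z)(\mu)/Y_{\nu'}$ are independent of $t$. By (\ref{Nshift}) and the reflection formula, their ratio is
\[
\frac{(1-\nu)N(\nu)}{\{\nu-1\}N(\nu-1)}=\frac{1-\nu}{2\pi}\,\hbar^{(2\nu-1)/\hbar}\,\Gamma\Big(1+\frac\nu\hbar\Big)\Gamma\Big(\frac{\nu-1}\hbar\Big).
\]
Since $\re\nu>1$, Stirling's formula places its modulus between ${\rm e}^{-C/\hbar}$ and ${\rm e}^{C/\hbar}$.

Now combine lemma \ref{dual} with (\ref{prev}) and (\ref{Theta}). We have $\sqrt{g_{T-4r}}={\rm e}^{-r}\sqrt{g_T}$ and $\pi+(8n-4){\rm e}^{-r}\ge\pi+8n-5>8n-2$. For large $T$ it follows that
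\begin{equation}\label{small}
\sup_{-1\le\tau\le1}\big|{\rm e}^{-4g_T/\hbar}\,Y_\nu(T+\hbar\tau)\big|\le C_T\,{\rm e}^{-(8n-2)\sqrt{g_T}/\hbar}.
\end{equation}

\medskip\noindent
\emph{Step 2: the lower bands drop out.} Take the solutions $\chi_m$ of lemma \ref{adia} on $t\le T+1$. By triangularity, $\widehat\psi_\nu=\sum_{m\le n}b_m\chi_m$ with $b_n=1$. Lemma \ref{transfer} gives
\[
Y_\nu(T+\hbar\tau)=\sum_{m\le n}b_m\,{\rm e}^{W_m(T)/\hbar}\Big(\mathsf a(\nu_m,T)\,{\rm e}^{-E(\nu_m,T)\tau}+o(1)\Big).
\]
The amplitudes are nonzero and the exponents are distinct. So the functions in parentheses are linearly independent on $[-1,1]$, uniformly in $\nu$ and small $\hbar$. Hence (\ref{small}) bounds each term separately:
\[
|b_m|\,{\rm e}^{\Theta(\nu_m,T)/\hbar}\le C_T\,{\rm e}^{-(8n-2)\sqrt{g_T}/\hbar}.
\]
For $m<n$ and large $T$, (\ref{Theta}) gives $\Theta(\nu_m,T)\ge-(8n-3)\sqrt{g_T}$. Therefore
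\begin{equation}
|b_m|\le C_T\,{\rm e}^{-\sqrt{g_T}/\hbar}\qquad(m<n).
\end{equation}

Given a compact interval of $t$, choose $T$ to its right and so large that $\sqrt{g_T}>1+\re(W_m-W_n)$ on the interval for all $m<n$. The terms $b_m\chi_m$ with $m<n$ are then exponentially smaller than $\chi_n$ there. This proves (\ref{claim}) and theorem \ref{T1}.\hfill$\square$

\medskip
For completeness we check that the Taylor series of $f$ is the order-by-order limit considered in \cite{PP}. Let $\nu\in\Sigma_0\setminus\R$. For small complex $q$ the lowest eigenvalue remains separated in real part from the others. The proof of lemma \ref{adia} with $n=0$ therefore applies on all horizontal half-lines with $|\im t|\le\pi$ and $\re t$ sufficiently negative.

By (\ref{sec1}) and lemma \ref{eval}, $F{\rm e}^{-f/\hbar}$ is then bounded on a small circle $|q|=q_0$, uniformly in $\hbar$. It equals $1$ at $q=0$, so each Taylor coefficient of its logarithm is bounded. Thus $\hbar\log F=f+O(\hbar)$ coefficientwise. The coefficients on both sides are rational, with the denominators described in section \ref{s2} on the left. The relation therefore extends to all $\nu$ other than nonzero integers.

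\subsection{Exchange of dominance}

We turn to theorem \ref{T2}. For $j<m\le n$,
\[
\partial_t\big(U(\nu_j,t)-U(\nu_m,t)\big)=\re\big(E(\nu_m,t)-E(\nu_j,t)\big)>0 .
\]
The right side has a positive limit as $t\to-\infty$, and by (\ref{strong}) it tends to $+\infty$ as $t\to+\infty$. Each difference $U(\nu_j,t)-U(\nu_m,t)$ thus increases strictly from $-\infty$ to $+\infty$. This proves (a).

For (b), rewrite (\ref{newton}) as
\begin{equation}\label{sum}
F(\nu,q)=\sum_{m=0}^nS_m\,\frac{N(\nu_m)}{N(\nu)}\,q^{(\nu^2-\nu_m^2)/4\hbar}\,\widehat F(\nu_m,q).
\end{equation}
For non-real $x$ we have $\hbar\log|\{x\}|\to\pi|\im x|$. These contributions cancel in the first product of (\ref{newton}). Factors with real arguments are covered by the non-resonance condition. Hence $\hbar\log|S_m|\to0$.

Let $\ell(x)=\re(x\log x-x)$, with the principal logarithm. Stirling's formula gives $\hbar\log|\gamma_\hbar(x)|\to\ell(x)$ off the negative axis. At the negative real arguments that occur, the same holds by the reflection formula and non-resonance. Also
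\[
p(x+1)-p(x)=\ell(x+1)-\ell(-x).
\]
Indeed, in the upper or lower half-plane both sides are real parts of holomorphic functions with derivative $\log(1+x)+\log(-x)$ and value $-1$ at $x=0$. The real case follows by continuity. By (\ref{Nshift}) we conclude that
\[
\hbar\log|N(\nu_m)/N(\nu)|\to p(\nu_m)-p(\nu).
\]

By theorem \ref{T1}, $\hbar$ times the logarithm of the modulus of the $m$-th term of (\ref{sum}) tends to $\re f(\nu,q)+U(\nu_m,t)-U(\nu,t)$. The operator $\hbar h\partial_h$ multiplies that term by $\nu^2-\lambda(\nu_m,h)+o(1)$. The term $m=m(h)$ is exponentially larger than the others, and the term $m=n$ is exactly $\widehat F(\nu,q)$. This proves (b).\hfill$\square$

\subsection{Critical coupling near a resonance}

It remains to prove theorem \ref{T3}. For small complex $(\eta,g)$, the operator $H$ with exponent $n+\eta$ has two eigenvalues $E_\pm$ near $n^2/4$, separated from the rest of the spectrum. For $\eta>0$ and $g\geq0$ they are $E(n\pm\eta,t)$. The function $\mathfrak d=(E_+-E_-)^2$ is holomorphic. It is even in $\eta$, because $\cos\pi(n+\eta)$ is. Moreover
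\[
\mathfrak d(\eta,0)=n^2\eta^2,\qquad \mathfrak d(0,g)=\frac{4g^{2n}}{(n-1)!^4}\big(1+O(g)\big).
\]
The second formula is the classical width of the $n$-th gap \cite[28.6.15]{DLMF}. It follows that, for bounded $x$,
\begin{equation}\label{disc}
\mathfrak d=n^2\eta^2\big(1+x^2+O(g)\big),\qquad x=\frac{2g^n}{n!\,(n-1)!\,\eta}.
\end{equation}
This is the square root that appears in the resummation of \cite{GMS,AGL}. Apply Hurwitz's theorem in the variable $g\eta^{-1/n}$. The zeros of $\mathfrak d$ nearest to $g=0$ are simple and have $x\to\pm i$. They are the nearest singularities of $E_+$, and $h^{2n}=4^ng^n$. This gives the formula for $h_*$.

Since $\Gamma(1+n+x')/|\Gamma(1-n-x')|=n!\,(n-1)!\,|x'|\,(1+O(x'))$ for small real $x'$, we have
\[
p(n+\eta)-p(n-\eta)=2\eta\big[\log\big(n!\,(n-1)!\,\eta\big)-1\big]+O(\eta^2).
\]
Also
\[
W(n-\eta,t)-W(n+\eta,t)=n\eta t+\int_{-\infty}^t(\sqrt{\mathfrak d}-n\eta)\,{\rm d}t' .
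\]
Insert (\ref{disc}) and use ${\rm d}t=2\,{\rm d}x/(nx)$. For fixed $x>0$ this gives
\[
\frac{U(n-\eta,t)-U(n+\eta,t)}{2\eta}\;\longrightarrow\;\sqrt{1+x^2}+\log\frac{x}{1+\sqrt{1+x^2}} .
\]
The limit is increasing and changes sign at $x_0$. Since $U$ is even and $\nu_{n-1}=\eta-n$, this locates the crossing with band $n-1$.

For $m\le n-2$ the difference $\nu^2-\nu_m^2$ is bounded below by a positive constant. For real exponents the min--max principle gives $|\lambda-\nu^2|\le2h^2$, so $|f|\le h^2$. Hence $U(\nu_m,t)-U(\nu,t)\to-\infty$ in this scaling. The first transition is therefore to band $n-1$, at $x\to x_0$.\hfill$\square$

\section{Conclusions}\label{s5}

The conjecture (\ref{conj}) holds at every real coupling for the subtracted block $\widehat F$. For the norm of the Gaiotto state itself it holds at every real coupling only in the strip $|\re\nu|<1$, which contains the Liouville spectrum. Outside this strip the norm contains one term for each lower band, with the coefficients (\ref{newton}), and the limit has first-order transitions between these terms. In every phase the limit still determines a Mathieu eigenvalue with multiplier ${\rm e}^{i\pi\nu}$. By the AGT relation the same statements hold for the pure $SU(2)$ instanton partition function with $\epsilon_2/\epsilon_1\downarrow0$.

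We have not treated the lines $\re\nu=\pm1,\pm2,\dots$, negative $b^2$, or finite complex $h^4$ off the positive axis. In the last case the ordering of lemma \ref{spec} can fail. Transport by a degenerate field is also available for the Heun and Lam\'e equations, and it is natural to ask whether the sphere and torus blocks decompose as in (\ref{newton}).

\appendix
\section{Appendices}

\subsection{Spectrum of the Mathieu operator}\label{a1}

We prove lemma \ref{spec}. For real $h$ let $D(\lambda)$ be half the trace of the monodromy of the Mathieu equation. The eigenvalues, with multiplicities, are the roots of $D(\lambda)=w$, where $w=\cos\pi\nu$. We use the following standard facts \cite{MW}. The function $D$ is real entire of order $1/2$ and tends to $+\infty$ at $-\infty$. The roots of $D=w$ are real if $-1\le w\le1$. All critical points of $D$ are real, and $|D|\ge1$ at them.

By Hadamard's product formula, $|D(\lambda)|$ increases strictly with $|\im\lambda|$ on each vertical line. It also increases strictly as $\re\lambda$ decreases to the left of the lowest zero.

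If $\re\nu\notin\Z$, then $w$ lies in $\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$, and all roots are simple. Two distinct roots with the same real part would be complex conjugate. Then $w$ would be real, hence in $(-1,1)$, and both roots would be real. This is a contradiction, so the real parts are distinct.

If $\re\nu=0$, then $w\ge1$, and there is a simple real root to the left of the lowest zero. By the monotonicity above, $|D(\lambda)|>w$ at every other $\lambda$ with equal or smaller real part.

The eigenvalues depend continuously on $(\nu,h)$ and lie within $2h^2$ of the points $(\nu+2k)^2$. The ordering at $h=0$ therefore persists for all $h\geq0$. Simplicity gives holomorphy.

For real $\nu\in\Sigma_n\setminus\Z$ the eigenvalue lies between the band edges $a_n(h^2)$ and $b_{n+1}(h^2)$. Both are $-2h^2+(4n+2)h+O(1)$ \cite[28.8.1]{DLMF}. As a function of $w\in\Omega$ the eigenvalue is univalent, since $D(\lambda)=w$. Koebe's distortion theorem gives
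\[
\big|\lambda|_w-\lambda|_{w=0}\big|\le C_w\,\big|\lambda|_{w=1/2}-\lambda|_{w=0}\big|,
\]
with $C_w$ locally bounded and independent of $h$. This proves (\ref{strong}).

Finally we consider the amplitude (\ref{amp}). Equation (\ref{modified}) has a recessive solution asymptotic to $s^{-1/2}{\rm e}^{-s}$ for $|\arg s|<3\pi/2$ \cite[chapter 7]{Olver}. Up to a constant, $\mathsf a$ is its Wronskian with $\ev$, so $\mathsf a$ is continuous. If $\mathsf a=0$, then $\ev$ is a nonzero multiple of this solution. It then decays for real $u\to+\infty$ and grows along $\im u=2\pi$. This contradicts $\ev(u+2\pi i)={\rm e}^{-i\pi\nu}\ev(u)$.

\subsection{Ward identities and asymptotics of the degenerate block}\label{a2}

We prove proposition \ref{asym}. For a vector $v$ of the Verma module of weight $\Delta(\nu)$, put
\[
B_v=\langle\Delta(\nu+\e'),\Lambda^2|V_+(z)|v\rangle .
\]
The Gaiotto conditions and $[L_j,V_+]=z^j(z\partial_z+(j+1)\Delta_+)V_+$ give, for $j\ge1$,
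\begin{equation}\label{ward}
B_{L_{-j}v}=\Lambda^{2j}\Big[\delta_{j1}-(-\hbar/X)^j\big(X\partial_X+(1-j)\Delta_+\big)\Big]B_v .
\end{equation}
By (\ref{rec}), $c_{j0}=\e^{-2j}/\big(j!\,(1-\nu/\e)_j\big)$. So for the highest weight vector, $B_v$ is proportional to $X^\alpha I_{-\nu/\e}(s/\e)$, where
\[
\alpha=\frac{\e+\e'}{2\e}.
\]
Inserting (\ref{gaiotto}) and collecting the prefactors, we obtain
\begin{equation}\label{bessel}
\psi^+_\nu=N(\nu)\,q^{-\nu^2/4\hbar}\,(q/X^4)^{\e'/16\e}\sum_{k\ge0}q^k\,\mathcal P_k\,I_{-\nu/\e}(s/\e).
\end{equation}
The differential operator $\mathcal P_k$ arises from $\hbar^{-2k}\sum_J[G^k_{c,\Delta(\nu)}]^{(1^k)J}L_{-J}$ on replacing each $L_{-j}$ by the bracket in (\ref{ward}), conjugated by $X^\alpha$. It is even in $\nu$. Hence $\psi^-_\nu$ is given by (\ref{bessel}) with $\pi^{-1}K_{\nu/\e}$ in place of $I_{-\nu/\e}$.

On the asymptotic series of either Bessel function, the bracket acts as $\delta_{j1}+O(X^{-1/2})$. Only $J=(1^k)$ survives at infinity. Write the $k$-th term of the sum as $q^k(2\pi s/\e)^{-1/2}w_k(s)$. Then
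\[
{\rm e}^{\mp s/\e}\,(w_k,\e w_k')\to F_k\cdot(1,\pm1)
\]
in the two cases. It remains to justify summing these limits over $k$.

Equation (\ref{bpz}) is equivalent to
\[
\e^2w_k''=\Big[1+\frac{\nu^2-\e^2/4-4\hbar k}{s^2}\Big]w_k+\frac{16}{s^4}\,w_{k-1}.
\]
On a line $s=x+ix'$ with $x\ge2$ and $|x'|\le1$, let $M_k={\rm e}^{\mp x/\e}(|w_k|^2+|\e w_k'|^2)^{1/2}$. Then
\[
\pm\partial_xM_k\le Cx^{-2}\big((k+1)M_k+M_{k-1}\big).
\]
For any $\rho>0$ put $\rho(x)=\rho\,{\rm e}^{\pm C/x}$ and $\mathcal M=\sum_{k\le k_0}M_k\,\rho(x)^k$. The variation of $\rho(x)$ cancels the terms proportional to $k$, and we get
\[
\pm\partial_x\mathcal M\le Cx^{-2}\big(1+\rho(x)\big)\mathcal M .
\]

For the upper sign, integrate from $x=2$, where the series is entire in $q$. This bounds $\sum_kM_k\rho^k$ uniformly in $s$ for every $\rho$, and shows that $F$ is entire. For the lower sign, integrate from $x=\infty$. This bounds $\sum_kM_k\rho^k$ by a multiple of $\sum_k|F_k|\rho^k$. Since $\rho$ is arbitrary, the limits may be taken termwise, locally uniformly in $t$.

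Finally, on a bounded set of $\nu$ only finitely many brackets in (\ref{rec}) can vanish. After multiplication by their product $P(\nu)$, the bounds for the upper sign are uniform in $\nu$. Thus $|PF_k|\le C_\rho\rho^{-k}$ for all $\rho$, and $F$ is meromorphic in $\nu$.

\subsection{Estimates for the transport in $u$}\label{a3}

We prove lemmas \ref{dual} and \ref{eval}. Both follow by solving (\ref{bpz}) in the $u$ direction with a shrinking radius of analyticity in $t$, as in Ovsyannikov's method \cite{Treves}. Put
\[
\sigma=4\sqrt g\,\sinh\frac u2,\qquad R=\sqrt{\sigma^2+16g},\qquad
\psi=2^{\e'/2\e}\sqrt{\frac{\e}{2\pi}}\;q^{\e'/16\e}\,{\rm e}^{4g/\hbar}R^{-\alpha}\,v(\sigma,t).
\]
We have $\partial_u=\frac R2\partial_\sigma$ and $\partial_t|_u=\partial_t|_\sigma+\frac\sigma4\partial_\sigma$. Equation (\ref{bpz}) becomes
\begin{equation}\label{veq}
\e^2v_{\sigma\sigma}=\Big(1+\frac{\beta-16g}{R^2}\Big)v-\frac{4\hbar}{R^2}\,v_t,\qquad
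\beta=\e^2\alpha-\frac{\e'^2}4+\frac{\e^2\alpha(\alpha-2)\sigma^2+16\hbar\alpha g}{R^2}.
\end{equation}

Let $\sigma$ be real, $|\im t_*|\le\pi$ and $|t-t_*|\le1$. A star denotes the value at $t_*$. Then $|\arg g|<3\pi/4$, so $|R^2|$ is comparable to $d=\sigma^2+16|g_*|$. Since $\e\alpha\le1$ and $\hbar\alpha\le1$, the function $\beta$ is bounded by an absolute constant.

Let $V=(v,\e v_\sigma)$. Because $s=(R+\sigma)/2=\sigma+O(1/\sigma)$, a relation $\psi\simeq Y\omega_\pm$ implies
\begin{equation}\label{Vlim}
{\rm e}^{\mp\sigma/\e}\,V\to{\rm e}^{-4g/\hbar}\,Y\cdot(1,\pm1)\qquad(\sigma\to+\infty),
\end{equation}
uniformly for $|t-t_*|\le1$.

For $r\le1/2$ define $\|V\|_r=\sum_k|V_k|\,r^k$. Here $V_k$ are the Taylor coefficients at $t_*$, and $|\cdot|$ is the Euclidean norm. This norm is submultiplicative and satisfies
\[
\|\partial_tV\|_r=\partial_r\|V\|_r,\qquad\|V\|_r\le2\sup_{|t-t_*|\le2r}|V| .
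\]
Let $\mathsf V$ be the coefficient of $v$ in (\ref{veq}). Cauchy's estimates give
\[
4\|R^{-2}\|_r\le C_0/d,\qquad \|\mathsf V-\mathsf V_*\|_r\le Cr(1+|g_*|)/d .
\]
The Hermitian part of $\left(\begin{smallmatrix}0&1\\\mathsf V_*&0\end{smallmatrix}\right)$ has eigenvalues $\pm\frac12|1+\mathsf V_*|$.

Now move along the $\sigma$ axis in either direction, and let $r(\sigma)$ decrease at the rate $C_0\e'/d$. The decrease of $r$ compensates the term with $v_t$. In the direction of motion we obtain
\begin{equation}\label{master}
\e\,\frac{{\rm d}}{|{\rm d}\sigma|}\|V\|_{r(\sigma)}\le\Big(\Big|1-\frac{8g_*}{R_*^2}\Big|+\frac{C\,(1+r(\sigma)|g_*|)}{d}\Big)\|V\|_{r(\sigma)} .
\end{equation}
The constants are absolute. The total loss of radius is at most $C_0\e'|g_*|^{-1/2}$.

\medskip\noindent
\emph{Proof of lemma \ref{dual}.} Take $(\e,\e')=(\hbar,1)$ and $t_*=T$. Let $\psi$ be the result of applying $\cD^{n-1}$ to $\psi^-_\mu$ in the variable $\mu$. It solves (\ref{bpz}). By (\ref{thooft}), its coefficients at $u=+\infty$ and $u=-\infty$ are $(\cD^{n-1}Z)(\mu)$ and $(\cD^nZ)(\mu)$.

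Start at a large $\sigma=\sigma_0$ with radius $r/2$, and move to $-\sigma_0$. If $r$ is small and $T\ge T_0(r)$, the radius stays positive and the factor in (\ref{master}) is at most $1-4g_T/d$. Hence
\[
{\rm e}^{-\sigma_0/\hbar}|V(-\sigma_0,T)|\le\exp\Big(-\frac1\hbar\int_{-\sigma_0}^{\sigma_0}\frac{4g_T\,{\rm d}\sigma}{\sigma^2+16g_T}\Big)\,{\rm e}^{\sigma_0/\hbar}\,\|V(\sigma_0)\|_{r/2}.
\]
As $\sigma_0\to\infty$ the integral tends to $\pi\sqrt{g_T}$. Using (\ref{Vlim}) and its mirror image gives the lemma.\hfill$\square$

\medskip\noindent
\emph{Proof of lemma \ref{eval}.} Take $(\e,\e')=(1,\hbar)$. Start at $\sigma=0$ with radius $L_1\hbar$, where $L_1$ is so large that the radius stays above $\hbar$. For $t_*$ in a compact set, the factor in (\ref{master}) is at most $1+C/(1+\sigma^2)$. So
\[
{\rm e}^{-\sigma}\|V(\sigma)\|_\hbar\le C\,\|V(0)\|_{L_1\hbar}\qquad(\sigma\ge0).
\]
The point $\sigma=0$ is $u=0$. There (\ref{flow}) and the Cauchy--Schwarz inequality give
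\[
|\psi|+|\partial_u\psi|\le C\big(\|\psi\|+\hbar\|\partial_t\psi\|\big).
\]
With $L=2L_1+1$, Cauchy's estimate then yields $\|V(0)\|_{L_1\hbar}\le CM|{\rm e}^{-4g_*/\hbar}|$. By (\ref{Vlim}) this proves the first bound.

For the second bound, define
\[
\Pi_\sigma\psi=\tfrac12\,{\rm e}^{4g_*/\hbar}\,{\rm e}^{-\sigma}(v+v_\sigma)(\sigma,t_*).
\]
It tends to $\langle\psi\rangle(t_*)$ as $\sigma\to\infty$. Its $\sigma$-derivative is $\frac12{\rm e}^{4g_*/\hbar}{\rm e}^{-\sigma}(v_{\sigma\sigma}-v)$. This is $O(M/\sigma^2)$ by (\ref{veq}), because $\hbar|v_t|\le\|v\|_\hbar$. Integration gives the second bound.

When $\Pi_\sigma\psi$ is written in terms of $\psi$, the factor ${\rm e}^{4g_*/\hbar}$ cancels. At $\hbar=0$ what remains is $\frac12{\rm e}^{-\sigma}(1+\partial_\sigma)(\sqrt{2\pi R}\,\psi)$. For $\psi=\ev$ this tends to $\mathsf a$ by (\ref{amp}).\hfill$\square$

\end{document}
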